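\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\mult}{\mathop{\rm mult}\nolimits}
\newcommand{\Cl}{\mathop{\rm Cl}\nolimits}
\newcommand{\dv}{\mathop{\rm div}\nolimits}

\begin{document}

\begin{center}
\large\bf Birationally superrigid Fano varieties\\ of Pfaffian and other formats
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We prove birational superrigidity and K-stability of
high-dimensional Fano varieties of index one that are regular
pull-backs of a ${\mathbb Q}$-factorial terminal cone by forms of
sufficiently high degrees. For Pfaffian and Grassmannian cones it
is enough that none of the forms is linear.
\end{quote}

\section*{Introduction}

{\bf 0.1. The main result.} We work over ${\mathbb C}$. Give the
coordinates $z_1,\dots,z_m$ of ${\mathbb A}^m$ integer weights
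$d_1,\dots,d_m\geq 2$. Let $Z\subset{\mathbb A}^m$ be a normal
variety of dimension $k\leq m-1$ with a weighted homogeneous ideal.
For a prime divisor $E$ over $Z$ with discrepancy $a(E)$, put
$\theta(E)=\frac12$ if $E$ is a divisor on $Z$, and
$$
\theta(E)=\min\left\{a(E),\ \frac{a(E)+1}{2}\right\}
$$
if $E$ is exceptional. We call the weighted cone $Z$ {\it
admissible} if it has the following two properties.

(Z1) The group $\Cl Z$ is torsion, and the singularities of $Z$
are terminal.

(Z2) For every non-zero homogeneous $h\in{\mathbb C}[Z]$ and every
prime divisor $E$ over $Z$ we have $\ord_Eh\leq\theta(E)\deg h$.

\noindent The second property only asks that the weights be not
too small, see \S 4.

Forms $f_1,\dots,f_m\in{\mathbb C}[x_1,\dots,x_N]$ of degrees
$d_1,\dots,d_m$ give a morphism $f\colon{\mathbb A}^N\to{\mathbb
A}^m$. The preimage $\widehat V=f^{-1}(Z)$ is the cone over a
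subscheme
$$
V\subset{\mathbb P}^{N-1},
$$
which is said to be {\it of format} $Z$ (cf. [1]). Thus the
equations of $V$ are those of $Z$, with $f_i$ in place of $z_i$.
In \S 1 we impose two non-singularity conditions on $f$, both
satisfied by general forms, and call $V$ {\it regular} if they
hold. A regular $V$ has dimension $M=N-m+k-1$. Let $H$ be its
hyperplane class.

{\bf Theorem 1.} {\it Let $V$ be a regular variety of an
admissible format $Z\subset{\mathbb A}^m$. Suppose that
$-K_V\sim_{\mathbb Q}H$ and $M\geq 60m$. Then $V$ is a
birationally superrigid K-stable Fano variety, and
$\alpha(V)\geq\frac34$.}

Here $\alpha(V)$ is the largest $c$ such that $(V,cD)$ is log
canonical for all effective ${\mathbb Q}$-divisors $D\sim_{\mathbb
Q}-K_V$.\vspace{0.3cm}

{\bf 0.2. Birational rigidity.} A ${\mathbb Q}$-factorial terminal
Fano variety of Picard number one is {\it birationally superrigid}
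if every birational map from it to the total space of a Mori fibre
space is an isomorphism. Such a variety is not rational, and its
birational self-maps are biregular. We use two criteria.

By [2, Theorem 1.26], such a Fano variety $V$ is superrigid if and
only if $(V,\frac1n\Sigma)$ is canonical for every movable linear
system $\Sigma\sim_{\mathbb Q}-nK_V$. By [3, Theorem 1.2], a
superrigid Fano variety with $\alpha(V)>\frac12$ is K-stable.

In high dimension, superrigidity has been studied mainly for
complete intersections and for finite covers of them. Zhuang [4]
proved it, together with K-stability, for all smooth complete
intersections of index one, codimension $m$ and dimension at least
$10m$. Singularities have been allowed when the singular locus has
small dimension [5--7], or when they are quadratic or
multi-quadratic [8,9].

The simplest varieties beyond complete intersections are the
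arithmetically Gorenstein ones of codimension three, which are
given by Pfaffians [10]. Rigid Pfaffian threefolds in weighted
projective spaces were found by Abban and Okada [11], and
superrigid threefolds of codimension four by Okada [12]. As far as
we know, the problem has been open in high dimension. The
difficulty is that a high-dimensional Pfaffian variety is singular
in bounded codimension, with singularities that are not complete
intersections, so that the usual multiplicity bounds are not
available.\vspace{0.3cm}

{\bf 0.3. Pfaffian varieties and other formats.} For the classical
cones admissibility can be checked explicitly.

{\bf Theorem 2.} {\it The following cones are admissible, so that
Theorem 1 applies to them:

{\rm (i)} the cone of skew-symmetric $s\times s$ matrices of rank
at most $2r$, where $2\leq 2r\leq s-2$, with weights
$d_{ij}=b_i+b_j\geq 2$;

{\rm (ii)} the Pl\"ucker cone over ${\rm Gr}(r,s)$, where $2\leq
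r\leq s-2$, with any weights $\geq 2$ for which its ideal is
homogeneous;

{\rm (iii)} the cone of symmetric $s\times s$ matrices of rank at
most $r$, where $1\leq r\leq s-2$, with weights
$d_{ij}=b_i+b_j\geq 6$.}

For example, take a skew-symmetric $5\times 5$ matrix of forms of
degree $d$ on ${\mathbb P}^{5d}$. Its five principal $4\times 4$
Pfaffians define a variety $V$ of codimension three with
$-K_V\sim H$ (see [13, Sec. 3.2.2] for the canonical class).
Regularity means that the ten entries define a non-singular
complete intersection $B$, and that $V\setminus B$ is
non-singular. The variety $V$ is singular along $B$, which has
codimension $7$ in it. For $d\geq 121$ every such $V$ is
superrigid and K-stable.

Theorem 1 also shows that superrigidity is compatible with any
graded singularity satisfying (Z1).

{\bf Theorem 3.} {\it Let $Z$ be the spectrum of a finitely
generated positively graded normal domain, with vertex $0$, and
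suppose that $Z$ satisfies {\rm (Z1)}. Then in infinitely many
dimensions $M$ there is a birationally superrigid K-stable Fano
variety with a point at which it is analytically isomorphic to the
germ $(Z\times{\mathbb A}^{M-\dim Z},0)$.}\vspace{0.3cm}

{\bf 0.4. The structure of the paper.} In \S 1 we define
regularity and show that $V$ is projectively normal, terminal and
${\mathbb Q}$-factorial, with $\Cl V\otimes{\mathbb Q}={\mathbb
Q}H$. Let $V$ be as in Theorem 1. For the valuation $v$ given by a
prime divisor over $V$, write $A(v)$ for its log discrepancy. For
a linear system $\Sigma$, write $v(\Sigma)$ for the value of $v$
on a general member. In \S 2 we deal with centres of large
dimension.

{\bf Proposition 0.1.} {\it Suppose that the centre of $v$ on $V$
has dimension at least $3m-1$. Then $v(\Sigma)\leq nA(v)$ for
every non-empty linear system $\Sigma\subset|nH|$. If $\Sigma$ is
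movable, then
\begin{equation}\label{a1}
v(\Sigma)\leq n(A(v)-1)
\end{equation}
and}
\begin{equation}\label{a2}
v(\Sigma)\leq\tfrac23\,nA(v).
\end{equation}

In \S 3 we pass to the remaining centres.

{\bf Proposition 0.2.} {\it Let $\Sigma\subset|nH|$ be a non-empty
linear system and $0<\lambda<2$. If $(V,\frac{\lambda}{n}\Sigma)$
is log canonical outside a closed set of dimension at most $3m-2$,
then $(V,\frac{3\lambda}{4n}\Sigma)$ is log canonical everywhere.}

{\bf Proof of Theorem 1.} Apply the two propositions with
$\lambda=1$ to a single divisor in $|nH|$. This gives
$\alpha(V)\geq\frac34$.

Let $\Sigma$ be movable. Replacing it by the span of the sums of
$j$ of its members, for a sufficiently divisible $j$, we may
assume that $\Sigma\subset|nH|$. We must prove (\ref{a1}) for
every $v$, and only centres of dimension at most $3m-2$ are left.
For those $A(v)\geq 9$, by Remark 1.1 below. The inequality
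(\ref{a2}) allows us to take $\lambda=\frac32$ in Proposition 0.2.
Hence
$$
v(\Sigma)\leq\tfrac89\,nA(v)\leq n(A(v)-1).
$$
Now both criteria of Sec. 0.2 apply. Q.E.D.

Theorems 2 and 3 are proved in \S 4.\vspace{0.3cm}

{\bf 0.5. Remarks.} We do not estimate multiplicities on $V$
itself. We regard the affine cone $\widehat V$ as a fibre space
over $Z$. The closures of its fibres are complete intersections
with isolated singularities. They are usually of general type, but
the multiplicity bound of Pukhlikov, Cheltsov and Suzuki [6,
Proposition 2.1] holds in any degree. What happens in the
direction of $Z$ is controlled by the expansion (\ref{b2}) and by
the resultant estimate of Lemma 2.2.

Several ideas are due to Pukhlikov. These are the restriction to a
fibre combined with inversion of adjunction (the linear method of
[14], applied to pencils in [15, \S 5]), the extraction of a
divisor over the base [16], and the counting of multiplicities for
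the horizontal and vertical parts of the self-intersection [17].
The comparison of a colength with a number of sections in \S 3 is
Zhuang's method [4]. We adapt it to our singularities by passing
to a non-singular germ inside a resolution.

For $Z=\{0\}$, Theorem 1 is Zhuang's theorem with a worse
constant. We have not tried to optimize the number $60$. Matrices
with linear entries are not covered by Theorem 2. Some condition
on $\Cl Z$ is necessary: for general forms of degree $d$ on
${\mathbb P}^{2d}$, the hypersurface $f_1f_2=f_3f_4$ has index one
and carries pencils of Fano complete intersections.

\section{Regular varieties of a given format}

In this section $Z$ satisfies (Z1) and $N-m\geq 4$.\vspace{0.3cm}

{\bf 1.1. The regularity conditions.} Fix a projective ${\mathbb
C}^*$-equivariant resolution $\tau\colon\widetilde Z\to Z$. We
call $V$ {\it regular} if the following conditions hold.

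(R1) The scheme $B=\{f_1=\dots=f_m=0\}\subset{\mathbb P}^{N-1}$ is
non-singular of codimension $m$.

(R2) The scheme $\{(x,\widetilde z)\in({\mathbb A}^N\setminus 0)
\times\widetilde Z\ |\ f(x)=\tau(\widetilde z)\}$ is non-singular.

A general $f$ satisfies (R1) by Bertini's theorem. The triples
$(f,x,\widetilde z)$ with $x\neq 0$ and $f(x)=\tau(\widetilde z)$
form an affine bundle over $({\mathbb A}^N\setminus
0)\times\widetilde Z$. So a general $f$ satisfies (R2) by generic
smoothness. From now on $V$ is regular.\vspace{0.3cm}

{\bf 1.2. The fibres.} By (R1) the $f_i$ form a regular sequence.
Hence ${\mathbb C}[x]$ is a free graded module over ${\mathbb
C}[f_1,\dots,f_m]$. Fix a homogeneous basis $\{e_\beta\}$. In
particular $f$ is flat, and the $e_\beta$ restrict to a basis of
the coordinate ring of every fibre $f^{-1}(z)$. This fibre is the
affine part of
$$
F_z=\{f_i(x)=z_ix_0^{d_i},\ i=1,\dots,m\}\subset{\mathbb P}^N.
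$$
The section of $F_z$ by the hyperplane $x_0=0$ is $B$. Therefore
$F_z$ is a complete intersection that is non-singular along an
ample divisor, and it has only finitely many singular points. In
particular, it is normal and irreducible. By Grothendieck's
theorems [18, XI.3.14 and XII.3.7], its class group is generated
by $B$. All this remains true for points $z$ over any extension of
${\mathbb C}$.

Let $Z'\to Z$ be a birational morphism with $Z'$ normal, and
consider the projection
$$
\pi\colon\widehat V\times_ZZ'\to Z'.
$$
It is flat with geometrically normal and irreducible fibres, and
its relative dualizing sheaf is trivial. So its source is a normal
variety, the pull-back of a prime divisor $E\subset Z'$ is a prime
divisor, and the discrepancy of $\pi^*E$ over $\widehat V$ equals
$a(E)$.\vspace{0.3cm}

{\bf 1.3. Singularities and the class group.}

{\bf Proposition 1.1.} {\it The cone $\widehat V$ is normal and
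Cohen--Macaulay. The variety $V$ is terminal, and $\Cl
V\otimes{\mathbb Q}={\mathbb Q}H$.}

{\bf Proof.} The terminal variety $Z$ is Cohen--Macaulay, and so
are the fibres of $f$. Together with Sec. 1.2 this gives the first
claim.

The generic fibre of $\widehat V\to Z$ has trivial class group,
and every prime divisor that does not dominate $Z$ is pulled back
from $Z$. Hence $\Cl Z$ surjects onto $\Cl\widehat V=\Cl
V/{\mathbb Z}H$, and the latter group is torsion.

The scheme in (R2) is a resolution of $\widehat V\setminus 0$. Its
exceptional divisors are the pull-backs of those of $\tau$, so
their discrepancies are positive. Since $\widehat V\setminus 0$ is
a ${\mathbb C}^*$-bundle over $V$, the variety $V$ is terminal.
Q.E.D.

Choose $\iota\geq 1$ with $\iota K_Z\sim 0$, and let $\iota\delta$
be the degree of a homogeneous generator of the module of
$\iota$-canonical forms on $Z$. Adjunction gives
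\begin{equation}\label{a3}
K_V\sim_{\mathbb Q}(d_1+\dots+d_m-\delta-N)H.
\end{equation}

{\bf Remark 1.1.} By (R2) and equivariance, the chart $x_1=1$ of
$V$ has the resolution
$$
\rho\colon\widetilde V=\{(x,\widetilde z)\ |\ x_1=1,\
f(x)=\tau(\widetilde z)\}\to V\cap\{x_1=1\},
$$
and likewise for the other charts. Since $\widetilde
V\subset{\mathbb A}^{N-1}\times\widetilde Z$, the fibres of $\rho$
and the kernels of $d\rho$ have dimension at most $k$. The divisor
$K_{\widetilde V/V}$ is effective, so $A(v)$ is at least the
codimension of the centre of $v$ on $\widetilde V$. If the centre
on $V$ has dimension at most $3m-2$ and $M\geq 60m$, this gives
$A(v)\geq M-3m+2-k\geq 9$.

\section{Centres of large dimension}

In this section we prove Proposition 0.1.\vspace{0.3cm}

{\bf 2.1. Restriction of the valuation to the base.} Pull $v$ back
to the ${\mathbb C}^*$-bundle $\widehat V\setminus 0$ and keep the
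same notation. The log discrepancy $A=A(v)$ does not change, and
the centre now has dimension at least $3m$. By Abhyankar's
inequality and Zariski's lemma [19, Lemma 2.45], there are two
possibilities for the restriction of $v$ to ${\mathbb C}(Z)$.

{\it The vertical case:} the restriction is $q\ord_E$, where
$q\geq 1$ is an integer and $E$ is a prime divisor over $Z$. Put
$w=a(E)$ and $\theta=\theta(E)$. Since $Z$ is terminal, $w=0$
exactly when $E$ is a divisor on $Z$. Choose a non-singular affine
variety $Z^+$, with a birational morphism to $Z$, on which
$E=\dv t$ is a non-singular divisor and $K_{Z^+/Z}=wE$. We may
shrink $Z^+$ around the generic point of $E$.

{\it The horizontal case:} the restriction is trivial. Let
$Z^+\subset Z$ be a non-singular affine open set, and put $q=w=0$,
$t=1$.

In both cases let $\pi\colon U=\widehat V\times_ZZ^+\to Z^+$ be
the projection. The valuation $v$ is non-negative on ${\mathbb
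C}[U]$, so it has a centre $C\subset U$, and $\dim C\geq 3m$. This
centre dominates $E$ in the vertical case and $Z^+$ in the
horizontal case. By Sec. 1.2, the log discrepancy $A_U$ of $v$
over $U$ satisfies
\begin{equation}\label{b1}
A=A_U+wq.
\end{equation}

Let $o\in C$ be a general point, $y=\pi(o)$, and let
$F_y\subset{\mathbb P}^N$ be the closure of the fibre over $y$.
The component of $C\cap\pi^{-1}(y)$ through $o$ has dimension at
least $3m-k\geq 2m+1$. Hence $F_y$ is non-singular at $o$. So
$\pi$ is smooth at $o$, and $U$ is non-singular there.

{\bf Lemma 2.1.} {\it Let $Y$ be an effective cycle of codimension
$j\in\{1,2\}$ on $F_y$, rationally equivalent to $\mu$ times a
linear section. Then $\mult_oY\leq\mu$, provided that $o$ is a
general point of its component of $C\cap\pi^{-1}(y)$.}

{\bf Proof.} We use [6, Proposition 2.1]. It states that on a
complete intersection $F\subset{\mathbb P}^N$ of codimension $m$
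with $jm+\dim\mathop{\rm Sing}F+1<N$, such a cycle has
multiplicity at most $\mu$ along every closed subvariety of
dimension at least $jm$ that is disjoint from $\mathop{\rm
Sing}F$. A general hyperplane section of the closure of our
component is such a subvariety. Multiplicity is upper
semicontinuous, so the bound holds along the component as well.
Q.E.D.

The point $o$ is always chosen after the divisors and cycles on
$U$ considered below.\vspace{0.3cm}

{\bf 2.2. The linear estimates.} We identify $\Sigma$ with a space
of homogeneous functions of degree $n$ on $\widehat V$. Every
$g\in\Sigma$ has a unique expansion
\begin{equation}\label{b2}
g=\sum_\beta g_\beta(z)e_\beta(x),
\end{equation}
where $g_\beta\in{\mathbb C}[Z]$ is homogeneous of degree $n-\deg
e_\beta$. Over all $g\in\Sigma$ and all $\beta$ with $g_\beta\neq
0$, put
$$
\nu=\min\ord_Eg_\beta,\qquad l=\max\deg e_\beta\leq n.
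$$
In the horizontal case put $\nu=0$. In the vertical case (Z2)
gives
\begin{equation}\label{b3}
\nu\leq n\theta.
\end{equation}
To $g$ we attach the form of degree $l$
$$
G=\sum_\beta t^{-\nu}g_\beta\,e_\beta\,x_0^{\,l-\deg e_\beta}
\in{\mathbb C}[Z^+][x_0,\dots,x_N].
$$
On $U$, where $x_0=1$, we have $g=t^\nu G$. Let $g$ be general.
Then
$$
v(\Sigma)=q\nu+v(G).
$$
Some coefficient $t^{-\nu}g_\beta$ is non-zero at $y$, so
$G|_{F_y}\not\equiv 0$. By Lemma 2.1, the divisor of $G|_{F_y}$
has multiplicity at most $l\leq n$ at $o$.

On a non-singular variety, an effective ${\mathbb Q}$-divisor of
multiplicity at most one at a point defines a pair that is
canonical and log canonical near that point. In the horizontal
case this gives $v(\Sigma)\leq nA$, and also (\ref{a1}) if $v$ is
exceptional. If $v$ is not exceptional and $\Sigma$ is movable,
then both sides of (\ref{a1}) are zero.

In the vertical case, $(F_y,\frac1n\dv G|_{F_y})$ is log canonical
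at $o$. By inversion of adjunction on non-singular varieties [20,
Sec. 9.5], so is $(U,\pi^*E+\frac1n\dv G)$. Thus $v(G)\leq
n(A_U-q)$, and
\begin{equation}\label{b4}
v(\Sigma)\leq q\nu+n(A_U-q).
\end{equation}
Since $\theta\leq w+1$, we get $v(\Sigma)\leq nA$ from (\ref{b1})
and (\ref{b3}).

Now let $\Sigma$ be movable. If $w=0$, then $\nu=0$, since
otherwise all members of $\Sigma$ would vanish on the divisor
$f^{-1}(E)\subset\widehat V$. If $w>0$, then $\nu\leq n\theta\leq
nw$. In either case (\ref{b4}) gives $v(\Sigma)\leq n(A-q)\leq
n(A-1)$. This proves (\ref{a1}).\vspace{0.3cm}

{\bf 2.3. The self-intersection.} It remains to prove (\ref{a2})
for a movable $\Sigma$. In the vertical case $A_U\geq q$, so that
\begin{equation}\label{b5}
q\theta\leq\frac{q(w+1)}{2}\leq\frac A2.
\end{equation}
If $l=0$, then $G$ is a unit at $o$, and $v(\Sigma)=q\nu\leq
nA/2$. So we assume that $l\geq 1$.

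Take general $g_1,g_2\in\Sigma$ with the corresponding forms
$G_1,G_2$. Let $\overline U\subset{\mathbb P}^N\times Z^+$ be the
family of the varieties $F_z$. After shrinking $Z^+$, the divisors
of $G_1$ and $G_2$ on $\overline U$ have no common component.
Indeed, the divisor over $E$ is excluded by the choice of $\nu$.
The divisor $B\times Z^+$ is excluded by the choice of $l$,
because the $e_\beta$ form a basis of the homogeneous coordinate
ring of $B$. Any other divisor dominating $Z^+$ is a divisor on
$\widehat V$, and $\Sigma$ is movable.

Shrinking $Z^+$ again, we write the intersection cycle of the two
divisors as
$$
Y=Y^h+Y^v,
$$
where the components of $Y^h$ dominate $Z^+$ and those of $Y^v$
map onto $E$. In the horizontal case $Y^v=0$.

The cycle $Y^h$ meets $F_y$ properly. By specialization from the
generic fibre, the intersection is rationally equivalent to $l^2$
times a linear section. The cycle $Y^v$ is a divisor on the part
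of $\overline U$ over $E$. By Sec. 1.2, its restriction to $F_y$
is linearly equivalent to $\mu$ times a hyperplane section, for
some $\mu\geq 0$. Multiplicities do not decrease under these
restrictions, so Lemma 2.1 gives
\begin{equation}\label{b6}
\mult_CY^h\leq l^2,\qquad\mult_CY^v\leq\mu.
\end{equation}

{\bf Lemma 2.2.} {\it In the vertical case}
$$
2\nu l+\mu\leq\theta\,(2nl-l^2).
$$

{\bf Proof.} Put $\Delta=d_1\cdots d_m$, $P_i=f_i-z_ix_0^{d_i}$
and $\widetilde G_j=t^\nu G_j$. The coefficients of these forms
lie in ${\mathbb C}[Z]$. Let $L=(L_1,\dots,L_{N-m-1})$ be linear
forms in $x_0,\dots,x_N$ with indeterminate coefficients. Consider
the resultant of $N+1$ forms in $N+1$ variables
$$
R(z;L)=\mathop{\rm Res}(P_1,\dots,P_m,\widetilde G_1,\widetilde
G_2,L).
$$
It has degree $\Delta l$ in the coefficients of each $\widetilde
G_j$.

First we bound the degree of $R$ in $z$. For $\zeta\in{\mathbb
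C}^*$ let $\gamma$ be the substitution $x_0\mapsto\zeta x_0$, and
let $\zeta\cdot z=(\zeta^{d_i}z_i)$. Then
$$
P_i(\zeta\cdot z)=P_i(z)\circ\gamma,\qquad \widetilde
G_j(\zeta\cdot z)=\zeta^{n-l}\,\widetilde G_j(z)\circ\gamma.
$$
Applying $\gamma$ to all the forms multiplies the resultant by
$\zeta^{\Delta l^2}$. Therefore
$$
R(\zeta\cdot z;L\circ\gamma)=\zeta^{\Delta(2nl-l^2)}R(z;L).
$$
Regard $R$ as a polynomial in the coefficients of $L$. The last
identity shows that each of its coefficients is a homogeneous
element of ${\mathbb C}[Z]$ of degree at most $\Delta(2nl-l^2)$.

Now give $L$ general complex coefficients, and work over the
discrete valuation ring ${\cal O}={\cal O}_{E,Z^+}$. The special
fibre of $Y^h$ has dimension $N-m-2$, so $\{L=0\}$ misses it. By
properness $\{L=0\}$ misses $Y^h$ altogether. It meets $Y^v$ in
finitely many points. Thus the scheme
$$
T=\{P_1=\dots=P_m=G_1=G_2=L=0\}\subset{\mathbb P}^N_{\cal O}
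$$
is zero-dimensional, and its length over ${\cal O}$ is $\deg
Y^v=\mu\Delta$.

The Koszul complex of these $N+1$ forms resolves ${\cal O}_T$.
After a large twist its global sections form a free resolution of
the ${\cal O}$-module $H^0({\cal O}_T)$. The determinant of that
complex is the resultant of the forms [21, Chapters 3 and 13]. So
this resultant is non-zero, and its order is the length of $T$
[21, Appendix A]. Consequently $R\neq 0$, and
$$
\ord_ER=2\nu\Delta l+\mu\Delta.
$$
For general $L$, the left-hand side is the least order of a
coefficient of $R$. By (Z2) it is at most $\theta\Delta(2nl-l^2)$.
Q.E.D.\vspace{0.3cm}

{\bf 2.4. Counting multiplicities.} We need Pukhlikov's quadratic
inequality in the following form.

{\bf Lemma 2.3.} {\it Let $X$ be a non-singular variety and
$F\subset X$ a non-singular, possibly empty, divisor. Let
$G_1,G_2$ be regular functions whose divisors have no common
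component. Write their intersection cycle as a sum $Y'+Y''$ of
effective cycles, with $Y''$ supported in $F$. Let $v$ be a
divisorial valuation with centre $C$, and suppose that
$\mult_CY'\leq b^2$ and $\mult_CY''\leq\mu$, where $b>0$. Then}
$$
2\min\{v(G_1),v(G_2)\}\leq b\,A_X(v)+\frac{\mu}{b}\,v(F).
$$

{\bf Proof.} The inequality is homogeneous in $v$, so we may
assume that $v$ is the order along a prime divisor. Denote the
minimum on the left by $\varepsilon$. If $C$ is a divisor, then
$\varepsilon=0$.

Suppose that $\mathop{\rm codim}C\geq 3$. Blow up the successive
centres $C_0=C,C_1,\dots,C_{K-1}$ of $v$ until the centre becomes
a divisor. Let $C_0,\dots,C_{J-1}$ be the centres of codimension
at least $3$. Let $p_i$ be the number of paths from the vertex $K$
to the vertex $i$ in the graph of this sequence. Let $\nu_i$,
$m_i$ and $\mu_i$ be the multiplicities along $C_{i-1}$ of the
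strict transforms of the pencil $\langle G_1,G_2\rangle$, of the
cycle $Y'+Y''$ (for $i\leq J$), and of $F$, respectively. Put
$S_0=\sum_{i\leq J}p_i$ and $S_1=\sum_{i>J}p_i$. By [17, Chapter
2],
$$
\varepsilon=\sum_{i=1}^Kp_i\nu_i,\qquad
v(F)=\sum_{i=1}^Kp_i\mu_i,\qquad A_X(v)>2S_0+S_1,
$$
$$
\sum_{i=1}^Jp_im_i\geq\sum_{i=1}^Kp_i\nu_i^2.
$$
The multiplicities of strict transforms do not increase. The
strict transform of $Y''$ does not contain $C_{i-1}$ when
$\mu_i=0$. Hence $m_i\leq b^2+\mu\mu_i$, and the Cauchy--Schwarz
inequality gives
$$
\varepsilon^2\leq(S_0+S_1)\,(b^2S_0+\mu v(F)).
$$
By the inequality between the arithmetic and geometric means,
$$
2\varepsilon\leq b(S_0+S_1)+bS_0+\frac{\mu}{b}v(F),
$$
as required.

Suppose that $\mathop{\rm codim}C=2$. Pass to $X\times{\mathbb
A}^1$, with coordinate $u$ on the second factor. For rational
$\eta>0$ consider the valuation $\sum h_ju^j\mapsto
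\min(v(h_j)+j\eta)$. It is divisorial, with centre $C\times\{0\}$
of codimension $3$ and log discrepancy $A_X(v)+\eta$. Apply the
previous case and let $\eta$ tend to $0$. Q.E.D.\vspace{0.3cm}

{\bf 2.5. End of the proof.} We apply Lemma 2.3 in a neighbourhood
of $o$ in $U$, using (\ref{b6}).

In the horizontal case take $F=\emptyset$ and $b=l$. This gives
$v(\Sigma)\leq nA/2$.

In the vertical case with $w=0$ we have $\nu=0$, $A_U=A$ and
$\theta=\frac12$. Lemma 2.2 gives $\mu\leq n^2/2$, so
$\mult_CY\leq\frac32n^2$. Taking $F=\emptyset$ and $Y'=Y$, we get
$v(\Sigma)\leq\sqrt{3/8}\,nA<\frac23nA$.

In the vertical case with $w>0$ take $F=\pi^*E$, $Y''=Y^v$ and
$b=l$. Together with Lemma 2.2 this gives
$$
v(\Sigma)\leq\frac{lA_U}{2}+\frac{q(2\nu l+\mu)}{2l}\leq
\frac{lA_U}{2}+q\theta\left(n-\frac l2\right).
$$
The last expression is an affine function of $l\in[0,n]$. At $l=0$
it is at most $nA/2$ by (\ref{b5}). At $l=n$ it equals
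$n(A_U+q\theta)/2$, which is at most $nA/2$ because $\theta\leq
w$. This proves (\ref{a2}) and completes the proof of Proposition
0.1.

\section{Centres of small dimension}

In this section we prove Proposition 0.2.\vspace{0.3cm}

{\bf 3.1. An ideal of small colength.} Let ${\mathfrak a}$ be the
base ideal of $\Sigma$, and let $T$ be the closed set in the
proposition. Suppose that the conclusion fails at a point $p$.
Choose a rational $c<\lambda/n$ such that $(V,{\mathfrak
a}^{3c/4})$ is not klt at $p$. The pair $(V,{\mathfrak a}^c)$ is
klt outside $T$.

Put $\sigma=3m-2$, and let $W$ be the section of $V$ by $\sigma$
general hyperplanes through $p$. Then $W\cap T$ is finite. The
variety $W$ and all the intermediate sections are arithmetically
Cohen--Macaulay. By Bertini's theorem they are klt outside $p$,
and so they are normal. We have $K_W\sim_{\mathbb Q}(\sigma-1)H$.

The pair $(W,{\mathfrak a}^c)$ is klt outside a finite set. By
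inversion of adjunction [19, Theorem 5.50], the pair
$(W,{\mathfrak a}^{3c/4})$ is not klt at $p$. So there is a
divisorial valuation $u$ over $W$ with centre $p$ such that
$c\,u({\mathfrak a})\geq\frac43A_W(u)$. The multiplier ideal
${\cal J}={\cal J}(W,{\mathfrak a}^c)$ has finite colength, and
\begin{equation}\label{c1}
u({\cal J})>c\,u({\mathfrak a})-A_W(u)\geq\tfrac13A_W(u).
\end{equation}

The class $(\sigma+1)H-K_W-cnH\sim_{\mathbb Q}(2-cn)H$ is ample.
By Nadel vanishing [20, Sec. 9.4], $H^1(W,{\cal J}(\sigma+1))=0$.
The sections of ${\cal O}_W(\sigma+1)$ are restrictions of forms
in $N-\sigma$ variables. Therefore
\begin{equation}\label{c2}
\dim{\cal O}_{p,W}/{\cal J}\leq h^0(W,{\cal O}_W(\sigma+1))\leq
\binom{N}{3m-1}.
\end{equation}
\vspace{0.1cm}

{\bf 3.2. A non-singular germ.} We may assume that $x_1(p)\neq 0$.
Let $\rho\colon\widetilde V\to V$ be the resolution near $p$ from
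Remark 1.1, and put $\widetilde W=\rho^{-1}(W)$.

At every point of $\rho^{-1}(p)$ the rank of $d\rho$ is at least
$M-k$. So the $\sigma$-tuples of linear forms vanishing at $p$
whose pull-backs have dependent differentials at a given point of
this fibre form a set of codimension at least $M-k-\sigma+1$. This
number exceeds $k\geq\dim\rho^{-1}(p)$. Hence $\widetilde W$ is
non-singular of dimension $M-\sigma$ along $\rho^{-1}(p)$. By
Bertini's theorem it is non-singular elsewhere, and none of its
components lies in the exceptional locus of $\rho$.

Thus $\widetilde W$ is a resolution of $W$ near $p$. By
adjunction, $K_{\widetilde W/W}$ is the restriction of
$K_{\widetilde V/V}$, so it is effective. It follows that
$A_{\widetilde W}(u)\leq A_W(u)$. Let $\widetilde p$ be a point of
the centre of $u$ on $\widetilde W$. By (\ref{c1}), the log
canonical threshold of ${\cal J}{\cal O}_{\widetilde W}$ at
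$\widetilde p$ is less than $3$.

Choose a non-singular germ $Q\subset\widetilde W$ through
$\widetilde p$ of dimension
$$
M-\sigma-k\geq M-4m+3
$$
whose tangent space meets the kernel of $d\rho$ trivially. Then
${\cal O}_{p,W}\to{\cal O}_{\widetilde p,Q}$ is surjective after
completion. So the colength of $I={\cal J}{\cal O}_{\widetilde
p,Q}$ is finite and is bounded by (\ref{c2}). The log canonical
threshold does not increase under restriction to a non-singular
subvariety [20, Sec. 9.5]. Hence the threshold of $I$ is less than
$3$.\vspace{0.3cm}

{\bf 3.3. Counting monomials.} The next lemma is a variant of the
lattice point estimates in [4].

{\bf Lemma 3.1.} {\it Let $I$ be an ideal of finite colength at a
non-singular point of a variety of dimension $j$. If the log
canonical threshold of $I$ is less than $3$, then its colength is
at least $2^{\lfloor j/3\rfloor}$.}

{\bf Proof.} Degenerating $I$ to a monomial ideal preserves the
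colength and does not increase the threshold. So assume that $I$
is monomial. Its threshold is then computed by a monomial
valuation [20, Sec. 9.3.C]. Thus there are weights $0\leq
w_1\leq\dots\leq w_j$ such that every monomial in $I$ has weight
greater than $\frac13\sum w_i$. No square-free monomial in the
first $\lfloor j/3\rfloor$ variables has this property. Q.E.D.

We have $N\leq M+2m$. Combining the lemma with (\ref{c2}), we
obtain
$$
2^{(M-4m)/3}\leq\binom{N}{3m-1}\leq\binom{M+2m}{3m}\leq
\left(\frac{e(M+2m)}{3m}\right)^{3m}.
$$
For $\xi=M/m$ this implies $2^{(\xi-4)/9}<\xi+2$. At $\xi=60$ the
left-hand side exceeds $64$ and the right-hand side is $62$, and
their ratio increases for $\xi\geq 60$. This contradiction proves
Proposition 0.2, and with it Theorem 1.

\section{Admissible cones}

In this section we prove Theorems 2 and 3.\vspace{0.3cm}

{\bf 4.1. A criterion for the condition (Z2).}

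{\bf Lemma 4.1.} {\it Let $Z$ satisfy {\rm (Z1)}. Suppose that
$\widetilde Z$ is covered by affine spaces on each of which every
$z_i$ is a polynomial of degree at most $\varepsilon d_i$ in each
variable separately. Then {\rm (Z2)} holds in either of the
following cases:

{\rm (a)} $\varepsilon=\frac12$ and all exceptional divisors of
$\tau$ have discrepancy at least $1$;

{\rm (b)} $\varepsilon=\frac13$ and all of them have discrepancy
at least $\frac12$.}

{\bf Proof.} A non-zero polynomial of degree at most $j$ in each
variable has log canonical threshold at least $1/j$ at every
point. To see this, move the point to the origin, which preserves
the bound on the degrees, and degenerate the polynomial to one of
its monomials. A homogeneous $h\in{\mathbb C}[Z]$ has degree at
most $\varepsilon\deg h$ in each variable of each chart. Since
$K_{\widetilde Z/Z}$ is effective, we get
$$
\ord_Eh\leq\varepsilon\,(a(E)+1)\deg h
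$$
for all $E$. Divisors that are exceptional over $\widetilde Z$
have discrepancy at least $1$. So
$\varepsilon(a(E)+1)\leq\theta(E)$ for all $E$ in both cases.
Q.E.D.\vspace{0.3cm}

{\bf 4.2. Proof of Theorem 2.} All three cones are known to be
normal; for (i) and (iii) see [22, Chapter 6]. Let ${\cal S}$
denote the tautological subbundle on a Grassmannian.

(i) Take for $\widetilde Z$ the total space of $\Lambda^2{\cal S}$
over ${\rm Gr}(2r,s)$. The morphism $\tau$ is an isomorphism
outside the prime divisor $E_0$ on which the Pfaffian vanishes,
and it contracts $E_0$. The class of $E_0$ is $\det{\cal S}={\cal
O}(-1)$, which generates $\mathop{\rm Pic}\widetilde Z$. Hence
$\Cl Z=0$. The canonical class of $\widetilde Z$ is ${\cal
O}(-s+2r-1)$, so $a(E_0)=s-2r+1\geq 3$, and (Z1) holds.

Over a standard chart of the Grassmannian, $\tau$ is given by
$z=X^{T}\Omega X$. Here $\Omega$ is a generic skew-symmetric
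matrix of size $2r$, and $X$ is a $2r\times s$ matrix with an
identity block and independent remaining entries. For $i\neq j$
the entry $z_{ij}$ has degree at most one in each variable. So
Lemma 4.1(a) applies.

(ii) Take for $\widetilde Z$ the total space of ${\cal O}(-1)$
over ${\rm Gr}(r,s)$. The zero section generates the Picard group
and has discrepancy $s-1$. In a standard chart, each Pl\"ucker
coordinate is the fibre coordinate times a minor. It has degree at
most one in each variable, and Lemma 4.1(a) applies.

(iii) Take for $\widetilde Z$ the total space of $S^2{\cal S}$
over ${\rm Gr}(r,s)$. The only exceptional divisor $E_0$ is the
zero locus of the determinant, and its class is ${\cal O}(-2)$.
Hence $\Cl Z={\mathbb Z}/2{\mathbb Z}$. The canonical class of
$\widetilde Z$ is ${\cal O}(-s+r+1)$, so
$a(E_0)=(s-r-1)/2\geq\frac12$. The entries of $X^T\Omega X$, with
$\Omega$ now symmetric, have degree at most two in each variable.
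So Lemma 4.1(b) applies. Q.E.D.\vspace{0.3cm}

{\bf 4.3. Proof of Theorem 3.} Embed $Z$ as a proper weighted cone
in some ${\mathbb A}^m$, with positive weights $w_1,\dots,w_m$.
Let $\iota$ and $\delta$ be the numbers of Sec. 1.3 for these
weights.

Choose a non-singular projective compactification of $\widetilde
Z$, and an effective divisor $D_\infty$ on its boundary that
bounds the poles of all the $z_i$. For a non-zero homogeneous
$h\in{\mathbb C}[Z]$, the divisor $\dv h+(\deg h)D_\infty$ is
effective. Its degree in a fixed projective embedding is $c_0\deg
h$, where $c_0$ does not depend on $h$. This degree bounds its
multiplicity at every point. Hence
$$
\ord_Eh\leq c_0\,(a(E)+1)\deg h
$$
for all $E$ over $Z$. Exceptional divisors have $a(E)\geq
1/\iota$, so $\theta(E)\geq(a(E)+1)/(\iota+1)$ for all $E$.
Therefore $Z$ is admissible for the weights $d_i=jw_i$ as soon as
$j\geq\max\{2,c_0(\iota+1)\}$.

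Some $k$ of the coordinates $z_i$ are algebraically independent on
$Z$. The $\iota$-th power of the wedge product of their
differentials is a non-zero regular multiple of the generating
$\iota$-canonical form. So $\delta$ is at most the sum of their
weights. Since $k<m$, the number $\kappa=w_1+\dots+w_m-\delta$ is
positive.

Take $j$ large and divisible by $\iota$, and put $N=j\kappa+1$.
Let $V$ be a regular variety of format $Z$ with the weights
$jw_i$. By (\ref{a3}) we have $-K_V\sim_{\mathbb Q}H$, and $M\geq
60m$ for large $j$. By Theorem 1, $V$ is birationally superrigid
and K-stable. By (R1), the restriction of $f$ to an affine chart
of ${\mathbb P}^{N-1}$ is smooth at every point of $B$. At such a
point $V$ is analytically isomorphic to $(Z\times{\mathbb
A}^{M-k},0)$. Q.E.D.

{\small
\section*{References}
\begin{enumerate}
\item Brown G., Kasprzyk A. and Zhu L., Gorenstein formats,
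canonical and Calabi--Yau threefolds, arXiv:1409.4644.

\item Cheltsov I.A. and Shramov C.A., Log canonical thresholds of
smooth Fano threefolds, Russian Math. Surveys {\bf 63} (2008).

\item Stibitz C. and Zhuang Z., K-stability of birationally
superrigid Fano varieties, Compositio Math. {\bf 155} (2019);
arXiv:1802.08381.

\item Zhuang Z., Birational superrigidity and K-stability of Fano
complete intersections of index one (with an appendix written
jointly with C. Stibitz), Duke Math. J. {\bf 169} (2020).

\item de Fernex T., Birational rigidity of singular Fano
hypersurfaces, Ann. Sc. Norm. Super. Pisa Cl. Sci. {\bf 17}
(2017).

\item Suzuki F., Birational rigidity of complete intersections,
Math. Z. {\bf 285} (2017); arXiv:1507.00285.

\item Liu Y. and Zhuang Z., Birational superrigidity and
K-stability of singular Fano complete intersections, Int. Math.
Res. Not. (2021).

\item Eckl Th. and Pukhlikov A.V., On the locus of non-rigid
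hypersurfaces, arXiv:1210.3715.

\item Evans D. and Pukhlikov A.V., Birationally rigid complete
intersections of high codimension, arXiv:1803.02305.

\item Buchsbaum D. and Eisenbud D., Algebra structures for finite
free resolutions, and some structure theorems for ideals of
codimension 3, Amer. J. Math. {\bf 99} (1977).

\item Abban H. and Okada T., Birationally rigid Pfaffian Fano
3-folds, arXiv:1508.02974.

\item Okada T., Birationally superrigid Fano 3-folds of
codimension 4, arXiv:1901.06689.

\item Benedetti V., Filippini S., Manivel L. and Tanturri F.,
Orbital degeneracy loci II: Gorenstein orbits, arXiv:1802.08430.

\item Pukhlikov A.V., Birational geometry of Fano direct products,
Izvestiya: Mathematics {\bf 69} (2005).

\item Pukhlikov A.V., Birational geometry of Fano double covers,
Sbornik: Mathematics {\bf 199} (2008).

\item Pukhlikov A.V., Birationally rigid Fano fibre spaces. II,
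Izvestiya: Mathematics {\bf 79} (2015).

\item Pukhlikov A.V., Birationally Rigid Varieties, Math. Surveys
and Monographs {\bf 190}, AMS, 2013.

\item Grothendieck A., Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA
2), North-Holland, 1968.

\item Koll\'ar J. and Mori S., Birational Geometry of Algebraic
Varieties, Cambridge University Press, 1998.

\item Lazarsfeld R., Positivity in Algebraic Geometry II,
Springer, 2004.

\item Gelfand I.M., Kapranov M.M. and Zelevinsky A.V.,
Discriminants, Resultants, and Multidimensional Determinants,
Birkh\"auser, 1994.

\item Weyman J., Cohomology of Vector Bundles and Syzygies,
Cambridge University Press, 2003.
\end{enumerate}
}

\end{document}
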